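\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lt}{\tilde L}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{A short proof of anomalous energy transport\\
in the kinetic FPU-$\beta$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukkarinen and Spohn proved that the kinetic energy current correlation of the
FPU-$\beta$ chain is asymptotic to a multiple of $t^{-3/5}$. We give a short,
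self-contained proof. In the variable $\log\cot(x/4)$, where $x$ is the wave
number, the phonon collisions form the smooth surface
$\sinh^2s=\cosh u\cosh v$. On this surface one application of the Schwarz
inequality controls the singular collision kernels, and a tangent line argument
determines the collisional invariants.
\end{abstract}

\section{Introduction and physical background}

The oscillator chains of Fermi, Pasta, and Ulam \cite{FPU} have become a
standard test of Fourier's law in one dimension \cite{LLP}. The $\beta$-chain is
defined by
\begin{equation}
 H(q,p)=\sum_i\Bigl[\tfrac12p_i^2+\tfrac18(q_{i+1}-q_i)^2
 +\tfrac\beta4(q_{i+1}-q_i)^4\Bigr],\qquad \beta>0 .
\end{equation}
Its heat conduction is encoded in the equilibrium time correlation $C_\beta(t)$
of the total energy current. Integrable decay signals normal transport. Decay as
$t^{\alpha-1}$, with $0<\alpha<1$, signals a conductivity which grows as
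$N^\alpha$ with the length $N$ of the chain.

For small $\beta$ the chain is viewed as a gas of phonons with wave numbers
$x\in I=(0,2\pi)$ and frequencies $\omega(x)=|\sin\frac x2|$. The phonons collide
in pairs, and the linearized collision operator is formally
\begin{equation}\label{eq:formal}
 (Lg)(x)=\int_{I^2}\rmd y\,\rmd z\,\delta(\Omega)\,
 \bigl[g(x)+g(y)-g(z)-g(x+y-z)\bigr],
\end{equation}
where $\Omega=\omega(x)+\omega(y)-\omega(z)-\omega(x+y-z)$ and $g$ is extended
periodically. Set $\Lt=\omega L\omega$, acting on $L^2(I)$. According to the
kinetic conjecture \cite{ALS,LS}, $C_\beta(\beta^{-2}t)$ converges as
$\beta\to0$, up to temperature dependent units, to
\begin{equation}
 C(t)=\braket{\omega'}{\rme^{-|t|\Lt}\omega'} .
\end{equation}
This paper concerns the function $C(t)$, and not the conjecture.

One has $\Lt=W-A$, where $W$ multiplies by the collision rate and $A$ is an
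integral operator. Pereverzev \cite{Per} found that $W$ vanishes as $x^{5/3}$ at
$x=0$, which gives a $t^{-3/5}$ decay if $A$ is neglected. Lukkarinen and Spohn
\cite{LS} proved that $A$ does not change the leading asymptotics. Their analysis
underlies the fractional diffusion limit of \cite{MM} and the stability theorems
of \cite{GLM,MX}. Germain, La, and Menegaki \cite{GLM} give a concise version of
its compactness estimates, still based on locating the singularities of the
kernel, and take the collisional invariants from \cite{LS}. Their recent review
\cite{GLMrev} also relies on \cite{LS} for the invariants and for the decay of
$C(t)$.

Any proof has to show that $A$ is weaker than $W$ at small wave numbers, and that
no unexpected conservation law stops the current from decaying. We treat these
two issues as follows.

\begin{enumerate}
\item In \cite{LS} the energy constraint is solved for one wave number, and the
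solution is inverted branch by branch. The resulting kernel has square root
singularities along curves which merge at the corners of $I^2$. These curves are
analyzed in order to prove that $W^{-1/2}AW^{-1/2}$ is compact, and they are used
again for pointwise bounds in a second order resolvent expansion. We use instead
a symmetric description of the collisions as a smooth surface. The singular
curves are only folds of a projection of this surface, and we never have to
locate them. The Schwarz inequality on the surface shows that $A$ is of order
$\omega^{2-\vep}$, whereas $W$ is of order $\omega^{5/3}$. This one bound
replaces both the compactness theorem and the pointwise estimates.

\item The classification of the collisional invariants in \cite{LS} separates
the two parities and requires regularity up to the endpoints of $I$. (The general
argument of Spohn \cite{Spohn} needs dimension at least two.) We plot the
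derivative of an invariant against the group velocity, and observe that every
collision marks four collinear points on the graph. It follows at once that all
tangents of the graph coincide.
\end{enumerate}

Several ideas are taken from \cite{LS}: the comparison with $W$, the use of
parity to avoid the zero modes, the smoothing of invariants by averaging, and the
differentiation of the collision identity near collisions with a phonon of zero
frequency. The coercivity estimate, Proposition \ref{th:gap}, is implicit in
\cite{LS} and has an explicit counterpart in \cite{GLM}. We obtain it by the usual
contradiction argument for Poincar\'e inequalities. That one may discard singular
collisions when proving such a lower bound is pointed out in \cite{Luk}. Passing
from a functional equation to collinear points is classical in the geometry of
webs \cite{BB}. We have not met the parametrization of Section \ref{sec:surface},
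or the arguments built on it, in the literature. No result of these works is used
in the proofs.

\section{Main results}\label{sec:main}

We use the definition of $L$ given in \cite{LS}. For $x,y\in I$ let
\begin{gather}
 F_\pm(x,y)=\Bigl(\cos\frac x2+\cos\frac y2\Bigr)^2
 \pm4\sin\frac x2\sin\frac y2,\\
 K_1=\frac{4\cdot\mathbf 1(F_->0)}{\sqrt{F_-}},\qquad
 K_2=\frac2{\sqrt{F_+}},\qquad V(x)=\int_I\rmd y\,K_2(x,y).
\end{gather}
Then $L=V+K_1-2K_2$, where $K_1,K_2$ act as integral operators, and
\begin{equation}
 \Lt=W-A,\qquad W=\omega^2V,\qquad A=\omega(2K_2-K_1)\omega .
\end{equation}
The Appendix recovers this operator from \eqref{eq:formal}, but the proofs do not
depend on it.

All kernels are real, so we work with real functions. The scalar product is that
of $L^2(I)$, and for $0\le\gamma<1$ we set
\begin{equation}
 \norm f_\gamma^2=\int_I\rmd x\,\omega(x)^{1+\gamma}f(x)^2 .
\end{equation}
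The constant hidden in $\lesssim$ may depend on $\gamma$ only. We call $f$ odd if
$Pf=-f$, where $(Pf)(x)=f(2\pi-x)$. The velocity $\omega'=\frac12\cos\frac x2$ is
odd. Since $F_\pm$ are invariant under reflection of both arguments, $W$ and $A$
commute with $P$.

\begin{definition}
A function $g$ on $I$ is a collisional invariant if
$g(x_1)+g(x_2)=g(x_3)+g(x_4)$ holds almost everywhere, with respect to surface
measure, on the set of $(x_1,\dots,x_4)\in I^4$ with
\[
 x_1+x_2-x_3-x_4\in2\pi\Z,\qquad
 \omega(x_1)+\omega(x_2)=\omega(x_3)+\omega(x_4).
\]
\end{definition}

\begin{theorem}\label{th:inv}
The collisional invariants in $L^1_{\rm loc}(I)$ are the linear combinations of
$1$ and $\omega$.
\end{theorem}

\begin{proposition}\label{th:oper}
$\Lt$ is a bounded, self-adjoint, nonnegative operator on $L^2(I)$. Moreover:
\begin{enumerate}
\item[(i)] $\omega^{5/3}\lesssim W\lesssim\omega^{5/3}$, and at both ends of $I$
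the ratio $W/\omega^{5/3}$ tends to
\[
 w_0=\frac{2^{5/3}\,\Gamma(\frac16)\,\Gamma(\frac13)}{3\sqrt\pi}.
\]
\item[(ii)] $|\braket f{A\tilde f}|\lesssim\norm f_\gamma\norm{\tilde f}_\gamma$
for all $f,\tilde f\in L^2(I)$ and $0\le\gamma<1$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{th:gap}
$\braket f{Wf}\lesssim\braket f{\Lt f}$ for all odd $f\in L^2(I)$.
\end{proposition}

The main result is Theorem 2.5 of \cite{LS}.

\begin{theorem}\label{th:main}
For $\lambda>0$ let $R(\lambda)=\braket{\omega'}{(\lambda+\Lt)^{-1}\omega'}$.
Then
\begin{equation}
 \lim_{\lambda\to0^+}\lambda^{2/5}R(\lambda)=c_0,\qquad
 c_0=\frac{3\pi}{5\sin(3\pi/5)}\,w_0^{-3/5}\in(0,\infty).
\end{equation}
\end{theorem}

As in \cite{LS}, the decay in time follows from Karamata's Tauberian theorem for
monotone densities \cite[Section XIII.5, Theorem 4]{Feller}. It states that if
$C\ge0$ is monotone on $(0,\infty)$, $\alpha>0$, and
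$\lambda^\alpha\int_0^\infty\rmd t\,\rme^{-\lambda t}C(t)\to c_0\in(0,\infty)$
as $\lambda\to0^+$, then $t^{1-\alpha}C(t)\to c_0/\Gamma(\alpha)$ as
$t\to\infty$. Our $C$ has Laplace transform $R$, and it is positive and
nonincreasing because $\Lt\ge0$.

\begin{corollary}
$\lim_{t\to\infty}t^{3/5}C(t)=c_0/\Gamma(\frac25)$.
\end{corollary}

Section \ref{sec:surface} introduces the collision surface. Proposition
\ref{th:oper} is proved in Section \ref{sec:oper} and Theorem \ref{th:inv} in
Section \ref{sec:inv}. Section \ref{sec:res} contains the proofs of Proposition
\ref{th:gap} and Theorem \ref{th:main}.

\section{The collision surface}\label{sec:surface}

We label $x\in I$ by its rapidity $\theta=\log\cot\frac x4\in\R$, and use the
same symbol for a function of $x$ and the corresponding function of $\theta$.
Then $P$ becomes $\theta\mapsto-\theta$, and
\begin{equation}
 \omega=\frac1{\cosh\theta},\qquad \cos\frac x2=\tanh\theta,\qquad
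 |\rmd x|=2\omega\,\rmd\theta .
\end{equation}
In particular,
\begin{equation}\label{eq:norm}
 \norm f_\gamma^2=2\int_\R\rmd\theta\,\omega^\gamma g^2
 \qquad\text{for } g=\omega f .
\end{equation}

Let $\Phi(s,u,v)=\sinh^2s-\cosh u\cosh v$, and define
\begin{equation}
 \Sigma=\{\Phi=0\}\subset\R^3,\qquad
 \rmd\mu=8\,\delta(\Phi)\,\rmd s\,\rmd u\,\rmd v .
\end{equation}
On $\Sigma$ we write $M=\sinh^2s=\cosh u\cosh v\ge1$. Since $\partial_s\Phi\ne0$
there, $\Sigma$ is a smooth surface with two sheets, $s>0$ and $s<0$, and $\mu$
is surface measure times the smooth positive density $8/|\nabla\Phi|$. A point of
$\Sigma$ represents four phonons $x_1,\dots,x_4$ with the rapidities
\begin{equation}
 \theta_1=s+u,\qquad\theta_2=s-u,\qquad\theta_3=-s+v,\qquad\theta_4=-s-v .
\end{equation}
We abbreviate $g_i=g(x_i)$ and $Dg=g_1+g_2-g_3-g_4$. The maps $u\mapsto-u$,
$v\mapsto-v$, and $(s,u,v)\mapsto(-s,v,u)$ preserve $\mu$ and $M$. They permute
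the phonons by $(12)$, $(34)$, and $(13)(24)$, respectively.

\begin{lemma}\label{th:surface}
On $\Sigma$ we have $D\omega=0$ and $x_1+x_2-x_3-x_4=\pm2\pi$. The images of
$\mu$ under $(x_1,x_2)$, $(x_1,x_3)$, and $x_1$ have the Lebesgue densities
$K_1$, $K_2$, and $V$, respectively.
\end{lemma}

\begin{proof}
We use repeatedly that
\[
 \cosh(a+b)\cosh(a-b)=\cosh^2a+\sinh^2b=\sinh^2a+\cosh^2b .
\]
On $\Sigma$ it gives
\[
 \omega_1+\omega_2=\frac{2\cosh s\cosh u}{\sinh^2s+\cosh^2u}
 =\frac{2\cosh s}{\cosh u+\cosh v},
\]
which by symmetry also equals $\omega_3+\omega_4$. The addition formula for the
cotangent gives $\cot\frac{x_1+x_2}4=\sinh s/\cosh u$ and
$\cot\frac{x_3+x_4}4=-\sinh s/\cosh v$. The product is $-1$, so these two angles
in $(0,\pi)$ differ by $\pi/2$. This proves the first claim.

If $x,y$ have the rapidities $a+b$, $a-b$, then
$\cos\frac x2+\cos\frac y2=\omega(x)\omega(y)\sinh2a$. Hence
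\begin{equation}\label{eq:F}
\begin{aligned}
 F_+&=4\omega(x)^2\omega(y)^2\,(\cosh^4a+\sinh^2b),\\
 F_-&=4\omega(x)^2\omega(y)^2\,(\sinh^4a-\cosh^2b).
\end{aligned}
\end{equation}
Since $\rmd x\,\rmd y=8\omega(x)\omega(y)\,\rmd a\,\rmd b$, we get
\begin{equation}\label{eq:K}
 K_1\,\rmd x\,\rmd y=\frac{16\,\rmd a\,\rmd b}{\sqrt{\sinh^4a-\cosh^2b}},\qquad
 K_2\,\rmd x\,\rmd y=\frac{8\,\rmd a\,\rmd b}{\sqrt{\cosh^4a+\sinh^2b}},
\end{equation}
the first measure being restricted to $\sinh^2a>\cosh b$.

For the pair $(x_1,x_2)$ we have $(a,b)=(s,u)$. If $\sinh^2s>\cosh u$, then
$\Phi$ has two zeros in $v$, each with
$|\partial_v\Phi|=(\sinh^4s-\cosh^2u)^{1/2}$. If $\sinh^2s<\cosh u$, it has none.
Integrating out $v$ therefore gives the first measure in \eqref{eq:K}.

For the pair $(x_1,x_3)$ we change to the variables $a=\frac{u+v}2$,
$b=s+\frac{u-v}2$, $b'=s-\frac{u-v}2$. The Jacobian has modulus one, and
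\begin{equation}\label{eq:ab}
 \theta_{1,3}=a\pm b,\qquad\theta_{2,4}=-a\pm b',\qquad
 \Phi=\sinh b\,\sinh b'-\cosh^2a .
\end{equation}
For $b\ne0$ there is exactly one zero in $b'$, with
$|\partial_{b'}\Phi|=(\cosh^4a+\sinh^2b)^{1/2}$. This gives the second measure in
\eqref{eq:K}. Integrating it over $x_3$ gives $V$.
\end{proof}

Let $f\in L^2(I)$ and $g=\omega f$, with $\int_I\rmd x\,Vg^2<\infty$. By the
Lemma and the symmetries, each $g_i$ belongs to $L^2(\mu)$, and expanding the
square shows that
\begin{equation}\label{eq:form}
 \frac14\int\rmd\mu\,(Dg)^2=\int\rmd\mu\,(g_1^2+g_1g_2-2g_1g_3)
 =\braket f{\Lt f}.
\end{equation}

All estimates on $\Sigma$ will be made in the following coordinates.

\begin{lemma}\label{th:chart}
The pair $(\theta,v)=(\theta_1,v)$ maps each sheet of $\Sigma$ diffeomorphically
onto $\R^2$. The function $\Delta=2\coth s+\tanh u$ has the sign of $s$, satisfies
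$|\Delta|>1$, and
\begin{equation}\label{eq:chart}
 \rmd\mu=\frac{8\,\rmd\theta\,\rmd v}{M|\Delta|},\qquad
 \frac{\partial s}{\partial v}=\frac{\tanh v}\Delta .
\end{equation}
\end{lemma}

\begin{proof}
The claims on $\Delta$ hold because $|\coth s|>1>|\tanh u|$. The equation of
$\Sigma$ reads
\[
 \log\sinh^2s-\log\cosh(\theta-s)=\log\cosh v .
\]
The left side has $s$-derivative $\Delta$ and tends to $-\infty$ as $s\to0$. So it
maps each of the half-lines $\pm s>0$ diffeomorphically onto $\R$, and we may
solve for $s$. Implicit differentiation gives $\partial s/\partial v$. At fixed
$\theta,v$ we have $\partial_s\Phi=M\Delta$ on $\Sigma$, which gives $\rmd\mu$.
\end{proof}

\section{Bounds on the collision operator (proof of Proposition \ref{th:oper})}
\label{sec:oper}

We begin with (i). By \eqref{eq:F},
\[
 W=4\omega\int_\R\rmd a\,\bigl[\cosh^4a+\sinh^2(\theta-a)\bigr]^{-1/2}.
\]
For large $\theta$ the two terms balance near $a=\theta/3$, so we put
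$a=\theta/3+t$. Then
\begin{align*}
 \omega^{-5/3}W&=4\,(\rme^{-\theta}\cosh\theta)^{2/3}
 \int_\R\rmd t\,G_\theta(t)^{-1/2},\\
 G_\theta(t)&=\rme^{-4\theta/3}
 \bigl[\cosh^4(\tfrac\theta3+t)+\sinh^2(\tfrac{2\theta}3-t)\bigr].
\end{align*}
As $\theta\to\infty$, $G_\theta(t)$ tends to
$G_\infty(t)=\frac1{16}\rme^{4t}+\frac14\rme^{-2t}$. Also
$G_\theta\ge\frac12G_\infty$, since
$\cosh^4a+\sinh^2b\ge\frac12(\cosh^4a+\cosh^2b)$. By dominated convergence the
positive even function $\omega^{-5/3}W$ is continuous in $\theta$, and its limit
at infinity is
\[
 2^{4/3}\int_\R\rmd t\,G_\infty(t)^{-1/2}
 =\frac{2^{5/3}}3\int_0^\infty\rmd r\,r^{-5/6}(1+r)^{-1/2}=w_0 ,
\]
where $r=\rme^{6t}/4$. This proves (i).

For (ii), note that $\rme^{2|s|}\le4(1+M)\le8M$ and $\rme^{|u|+|v|}\le4M$ on
$\Sigma$. Since $|\theta_1|+|\theta_2|=2\max(|s|,|u|)$ and
$|\theta_1|+|\theta_3|\le2|s|+|u|+|v|$, we obtain
\[
 \omega_1\omega_j\ge\rme^{-|\theta_1|-|\theta_j|}\ge\frac1{32M^2},\qquad j=2,3 .
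\]
Let $g=\omega f$ and $\tilde g=\omega\tilde f$. By the last bound and the Schwarz
inequality,
\[
 \Bigl(\int\rmd\mu\,|g_1\tilde g_j|\Bigr)^2\lesssim
 \int\rmd\mu\,(M\omega_1)^\gamma g_1^2\,
 \int\rmd\mu\,(M\omega_j)^\gamma\tilde g_j^2 .
\]
The symmetries allow us to replace $j$ by $1$ in the last integral. By
\eqref{eq:chart}, \eqref{eq:norm}, and $M\ge\cosh v$,
\[
 \int\rmd\mu\,(M\omega_1)^\gamma g_1^2
 \le16\int_\R\rmd\theta\,\omega^\gamma g^2\int_\R\rmd v\,(\cosh v)^{\gamma-1}
 \lesssim\norm f_\gamma^2 .
\]
Lemma \ref{th:surface} gives
$\braket f{A\tilde f}=\int\rmd\mu\,g_1(2\tilde g_3-\tilde g_2)$, so (ii) follows,
with absolute convergence.

By (i) and (ii), $W$ and $A$ are bounded. The kernel of $A$ is symmetric, so $\Lt$
is self-adjoint. Identity \eqref{eq:form} applies to every $f\in L^2(I)$ and shows
that $\Lt\ge0$. \qed

\section{Collisional invariants (proof of Theorem \ref{th:inv})}\label{sec:inv}

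We first recover $g$ from $Dg$, up to a smooth function. Fix
$\chi\in C_c^\infty(0,\infty)$ with integral one, and regard $Dg$ as a function of
$(\theta,v)$ on the sheet $s>0$.

\begin{lemma}\label{th:average}
There is $\kappa\in C^\infty(\R^2)$, with compact support in $J\times\R$ for each
compact interval $J$, such that every $g\in L^1_{\rm loc}(\R)$ satisfies, for
almost every $\theta$,
\begin{equation}\label{eq:average}
 g(\theta)=\int_\R\rmd\eta\,\kappa(\theta,\eta)g(\eta)
 +\int_\R\rmd v\,\chi(v)\,Dg(\theta,v).
\end{equation}
\end{lemma}

\begin{proof}
For $v>0$ we have $0<\partial s/\partial v<1$ by \eqref{eq:chart}. Thus
$\theta_2=2s-\theta$ and $\theta_{3,4}=-s\pm v$ have nonzero $v$-derivatives, and
for $j=2,3,4$ the map $(\theta,v)\mapsto(\theta,\theta_j)$ is a diffeomorphism of
$\R\times(0,\infty)$ onto an open set. Integrate $g_1=g_3+g_4-g_2+Dg$ against
$\chi(v)\,\rmd v$, and change variables to $\eta=\theta_j$ in the term $g_j$. Its
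kernel $\chi(v)/|\partial_v\theta_j|$, extended by zero, is smooth and has the
stated support property.
\end{proof}

\begin{lemma}\label{th:kernel}
If $g\in L^1_{\rm loc}(\R)$ and $Dg=0$ $\mu$-almost everywhere, then $g$ is almost
everywhere equal to a linear combination of $1$ and $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:average} we may take $g$ to be smooth, and then $Dg=0$ on all of
$\Sigma$. Let $\tau=\cos\frac x2=\tanh\theta$, and write $\rmd g/\rmd x=p(\tau)$,
with $p$ smooth on $(-1,1)$. View $\Sigma$ as a surface in $I^4$. On it the
functions $x_1+x_2-x_3-x_4$, $D\omega$, and $Dg$ are locally constant, so their
gradients lie in the two-dimensional normal space. Up to signs and a factor $2$,
these gradients are the rows of the $3\times4$ matrix with columns
$(1,\tau_i,p(\tau_i))$. Its rank is therefore at most two: \emph{the four points
$(\tau_i,p(\tau_i))$ lie on a line.}

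Fix $\theta_1$, and let $\ell$ be the affine function tangent to $p$ at $\tau_1$.
In \eqref{eq:ab} take $b>0$ and $a=\theta_1-b$, and determine $b'$ from $\Phi=0$.
As $b\to0^+$ we have $b'\to+\infty$, and so
\[
 \tau_3\nearrow\tau_1,\qquad\tau_2\to1,\qquad\tau_4\to-1 .
\]
The line through the four points is the secant over $\tau_1,\tau_3$, which
converges to $\ell$. Hence $p(\tau_2)\to\ell(1)$ and $p(\tau_4)\to\ell(-1)$. Since
$\tau_2$ and $\tau_4$ depend continuously on $b$, they pass through all values
sufficiently close to $1$ and $-1$, respectively. Therefore
\[
 \ell(\pm1)=\lim_{\tau\to\pm1}p(\tau).
\]
The right side does not depend on $\theta_1$. Thus all tangents of $p$ coincide,
$p$ is affine, and $g=c_1+c_2\omega+c_3x$. Finally, $0=Dg=\pm2\pi c_3$.
\end{proof}

By Lemma \ref{th:surface}, a collisional invariant satisfies $Dg=0$ $\mu$-almost
everywhere, so Lemma \ref{th:kernel} applies to it. Conversely, $1$ and $\omega$
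are invariants by definition. This proves Theorem \ref{th:inv}.

\section{Resolvent estimate (proof of Theorem \ref{th:main})}\label{sec:res}

Throughout this section $\frac23<\gamma<1$ is fixed. By Proposition
\ref{th:oper}(i), $\braket f{Wf}$ is comparable to $\norm f_{2/3}^2$, which is at
least $\norm f_\gamma^2$.

\begin{proof}[Proof of Proposition \ref{th:gap}]
Suppose that there are odd $f_n\in L^2(I)$ with $\braket{f_n}{Wf_n}=1$ and
$\braket{f_n}{\Lt f_n}\to0$. The functions $g_n=\omega f_n$ are bounded in
$\mathcal H=L^2(\R,\omega^{2/3}\rmd\theta)$, so along a subsequence they converge
weakly to an odd $g$. By \eqref{eq:form}, $Dg_n\to0$ in $L^2(\mu)$. The map
$D:\mathcal H\to L^2(\mu)$ is bounded, since each $x_i$ has density $V$ under
$\mu$. Hence $Dg=0$. Lemma \ref{th:kernel} shows that $g$ is even, and so $g=0$.

Apply \eqref{eq:average} to $g_n$ on a compact interval $J$. The first term is
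uniformly bounded, and tends to zero pointwise by weak convergence. The second
tends to zero in $L^2(J)$, because the density in \eqref{eq:chart} has a positive
lower bound on $J\times\operatorname{supp}\chi$. Thus $g_n\to0$ in $L^2(J)$ for
every $J$. In addition,
\[
 \int_{|\theta|>T}\rmd\theta\,\omega^\gamma g_n^2\lesssim(\cosh T)^{2/3-\gamma}
\]
uniformly in $n$. It follows from \eqref{eq:norm} that $\norm{f_n}_\gamma\to0$.
But then, by Proposition \ref{th:oper}(ii),
\[
 1=\braket{f_n}{\Lt f_n}+\braket{f_n}{Af_n}\to0 ,
\]
which is a contradiction.
\end{proof}

We turn to the main theorem. For $\lambda>0$ let
\[
 f=(\lambda+\Lt)^{-1}\omega',\qquad f_0=(\lambda+W)^{-1}\omega',\qquad
 R_0(\lambda)=\braket{\omega'}{f_0}.
\]
The difference $h=f-f_0$ is odd and solves $(\lambda+\Lt)h=Af_0$. By Propositions
\ref{th:gap} and \ref{th:oper}(ii),
\[
 \norm h_\gamma^2\lesssim\braket h{(\lambda+\Lt)h}=\braket h{Af_0}
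 \lesssim\norm h_\gamma\norm{f_0}_\gamma .
\]
Hence $\norm f_\gamma\lesssim\norm{f_0}_\gamma$. Since
$R-R_0=\braket{\omega'}h=\braket f{Af_0}$, Proposition \ref{th:oper} now yields
\begin{equation}\label{eq:error}
 |R(\lambda)-R_0(\lambda)|\lesssim\norm{f_0}_\gamma^2
 \lesssim\int_0^\infty\frac{x^{1+\gamma}\,\rmd x}{(\lambda+x^{5/3})^2}
 \lesssim\lambda^{-(4-3\gamma)/5}.
\end{equation}
As $\gamma>\frac23$, this is $o(\lambda^{-2/5})$. (Taking $\gamma$ close to $1$
recovers the error bound $O(\lambda^{-1/5-\vep})$ of \cite{LS}.)

It remains to evaluate
$R_0(\lambda)=\frac12\int_0^\pi\rmd x\,\cos^2\frac x2\,(\lambda+W)^{-1}$.
Substitute $r=\lambda^{-3/5}\sin\frac x2$. By Proposition \ref{th:oper}(i),
$r^{5/3}\lesssim W/\lambda$, and $W/\lambda\to w_0r^{5/3}$ for fixed $r$ as
$\lambda\to0^+$. Dominated convergence gives
\[
 \lambda^{2/5}R_0(\lambda)
 =\int_0^{\lambda^{-3/5}}\!\rmd r\,\frac{\sqrt{1-\lambda^{6/5}r^2}}{1+W/\lambda}
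 \longrightarrow\int_0^\infty\frac{\rmd r}{1+w_0r^{5/3}}=c_0 .
\]
Together with \eqref{eq:error}, this proves Theorem \ref{th:main}. \qed

\appendix
\section{The regularized $\delta$-function}

In \cite{LS} the kernels of Section \ref{sec:main} are derived by replacing
$\delta$ in \eqref{eq:formal} by
$\delta_\epsilon(X)=\epsilon\pi^{-1}(\epsilon^2+X^2)^{-1}$. Let $L_\epsilon$ be
the resulting operator. For completeness we reprove this identification.

\begin{proposition}
If $g$ is periodic and Lipschitz continuous, then
$\braket g{L_\epsilon g}\to\frac14\int\rmd\mu\,(Dg)^2$ as $\epsilon\to0^+$.
\end{proposition}

In view of \eqref{eq:form}, applied to $g=\omega f$ with $f$ Lipschitz, $\Lt$ is
thus the only bounded self-adjoint operator whose form is the limit of the forms
of $\omega L_\epsilon\omega$ on Lipschitz functions.

\begin{proof}
For almost every $(x_1,x_2,x_3)\in I^3$ there are unique $x_4\in I$ and
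$n\in\{0,\pm1\}$ with $x_1+x_2-x_3-x_4=2\pi n$. Symmetrizing over the phonons
gives
$\braket g{L_\epsilon g}=\frac14\int\rmd^3x\,\delta_\epsilon(\Omega)(Dg)^2$.

In the region $n=0$,
\[
 \Omega=4\sin\frac{x_1-x_3}4\,\sin\frac{x_2-x_3}4\,\sin\frac{x_1+x_2}4 .
\]
Since $g$ is Lipschitz and $g(0)=g(2\pi)$, $|Dg|$ is at most a constant times the
modulus of each of the three factors, and hence at most a constant times
$|\Omega|^{1/3}$. As $\delta_\epsilon(\Omega)\le1/|\Omega|$, the integrand is
dominated by a multiple of the integrable function $|\Omega|^{-1/3}$. It tends to
zero almost everywhere, so this region does not contribute to the limit.

The closures of the regions $n=\pm1$ are two tetrahedra. On each of them $\Omega$
is the restriction of a smooth function. Its gradient could vanish only if all
four $\cos\frac{x_i}2$, and hence all four $x_i$, were equal, which $n\ne0$
excludes. In the interior of a face one wave number is $0$ or $2\pi$, and
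$\Omega\ne0$ there because $\omega(x+y)<\omega(x)+\omega(y)$ for $x,y\in I$. So
the surface $\Omega=0$ meets the boundary only in edges. By the coarea formula,
$\delta_\epsilon(\Omega)\rmd^3x$ converges on each tetrahedron, against continuous
functions, to the surface measure $\delta(\Omega)\rmd^3x$.

It remains to identify this measure with $\mu$. The interior points with given
$x_1,x_3$ exist only for $x_1\ne x_3$, and form one segment. Along it $x_2-x_4$ is
a nonzero constant, so
$\partial_{x_2}\Omega=\omega'(x_2)-\omega'(x_4)\ne0$. Hence the segment contains
at most one zero of $\Omega$, and by \eqref{eq:ab} and Lemma \ref{th:surface} the
surface $\Sigma$ provides one. At this point, by \eqref{eq:ab} and \eqref{eq:F},
\[
 |\partial_{x_2}\Omega|=\frac{|\sinh b'|\cosh b'}{\cosh^2a+\sinh^2b'}
 =\frac{|\sinh b|\cosh b'}{\cosh^2a+\sinh^2b}=\frac1{K_2(x_1,x_3)} .
\]
Therefore $\delta(\Omega)\rmd^3x=K_2\,\rmd x_1\rmd x_3=\rmd\mu$.
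\end{proof}

\end{document}
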